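\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\acts}{\curvearrowright}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Short proofs for Cayley factor graphs\\ on amenable and Property (T) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mellick showed that free ergodic point processes of finite intensity on noncompact unimodular amenable groups carry Cayley factor graphs of every finitely generated infinite amenable group. He also showed that the Poisson process on a nondiscrete Property (T) group without compact normal subgroups carries no Cayley factor graph at all. We give short direct proofs of both theorems. The first reduces to one rounding lemma and one tower construction. The second needs no Palm theory, allocations or cocycle superrigidity: a Cayley factor graph yields a continuous integer-valued function on the group, whose top level set is a compact open normal subgroup.
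\end{abstract}

\section*{Introduction}

Let $G$ be a locally compact second countable (lcsc) group. An \emph{invariant point process} on $G$ is a random locally finite set $\Pi\subset G$ whose law is preserved by left translations. A \emph{factor graph} joins the points of $\Pi$ by a measurable rule that commutes with translations. We ask when the result can be the Cayley graph of a given countable group.

Holroyd and Peres \cite{HP} obtained the directed line $\ZZ$ from the Poisson process on $\RR^n$, and Tim\'ar \cite{Tim} obtained every $\ZZ^d$ from every free ergodic process on $\RR^n$. Mellick \cite{Mel} treated general groups. We reprove the three theorems of his introduction, keeping their numbers.

\begin{thm}\label{amenable}
Suppose that $\Pi$ is a free ergodic invariant point process of finite intensity on a noncompact unimodular lcsc group $G$. If $G$ is amenable, then $\Pi$ has a Cayley factor graph of every countably infinite amenable group. Conversely, if $\Pi$ has a Cayley factor graph of some amenable group, then $G$ is amenable.
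\end{thm}

As in the proofs of \cite{Mel}, Cayley graphs are directed and their edges are labelled by generators. The appendix shows that this convention is harmless for Theorem \ref{amenable} and necessary for Theorem \ref{kazhdan}.

The original proof moves an invariant mean from $G$ to an equivalence relation, and then quotes the theorems of Connes--Feldman--Weiss \cite{CFW}, Ornstein--Weiss \cite{OW} and Dye \cite{Dye}. (Marks \cite{Mar} has a short proof of the first of these.) We quote none of them. Instead we record how a F\o lner set is shared among the Voronoi cells, and round these proportions to a partition of $\Pi$ into finite sets. The same rounding handles the countable group, and dyadic towers align the two.

The saving here comes from a more direct use of known devices. The rounding is the exponential coupling in \cite[Section 2.2]{AS}, which extends an idea of Broder \cite{Bro}. Elek and Tim\'ar \cite[Lemma 2.2]{ET} already use Broder's idea, with the randomness attached to colours, to cut Borel graphs into finite pieces. The tower construction is a compact form of the classical proof of Dye's theorem.

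The argument takes place on rooted configurations, by way of the following dictionary.\footnote{Unimodularity and finite positive intensity are not listed in the statement in \cite{Mel}, but are assumed where the measured groupoid is constructed there.}

\begin{thm}\label{dictionary}
For an invariant point process of finite positive intensity on a unimodular lcsc group, the rerooting groupoid preserves the Palm probability measure. Modulo null sets, factor thinnings are the same as Borel sets of units, factor markings are the same as Borel functions on the units, and factor graphs are the same as Borel sets of arrows.
\end{thm}

Our main simplification concerns the last theorem. A \emph{factor of IID} graph may also use independent uniform marks placed on the points.

\begin{thm}\label{kazhdan}
Suppose that $G$ is a nondiscrete lcsc group with Property (T) whose only compact normal subgroup is trivial. Then the Poisson process on $G$, at any intensity, has no Cayley factor graph of any countable group, even as a factor of IID.
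\end{thm}

The proof in \cite{Mel} builds a balanced allocation and an extra head scheme, and uses them to lift a cocycle from the Palm groupoid. It then untwists the cocycle to a homomorphism by Popa's superrigidity theorem \cite{Pop}, and derives a contradiction from the kernel. The shortest proof of Popa's theorem known to us is Furman's \cite{Fur}. From this chain we keep only Popa's deformation argument, proved below as Lemma \ref{deform}. Nothing has to be lifted, and no homomorphism is constructed. The untwisting and everything after it are replaced by the counting argument of Proposition \ref{count}, of which we know no earlier appearance.

\subsection*{Structure of paper}

Section \ref{basics} fixes definitions and lists the textbook facts about groups that we use. Section \ref{palm} proves Theorem \ref{dictionary}. Section \ref{amensec} proves Theorem \ref{amenable}. Section \ref{tsec} proves Theorem \ref{kazhdan} and depends only on Section \ref{basics}. The appendix is not used in the proofs.

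\tableofcontents

\section{Point processes and their factors}\label{basics}

\subsection{Groups and actions}

Write $e$ for the identity of $G$ and $\lambda$ for a left Haar measure. Fix a proper left-invariant metric inducing the topology \cite{Str}. The following can be found in \cite[Appendix G, Section 1.1, Section A.6]{BHV}.
\begin{itemize}
\item $G$ is \emph{amenable} if the bounded continuous functions on $G$ have a left-invariant mean. In that case there are compact \emph{F\o lner sets} $F_n$ of positive measure with $\lambda(gF_n\sd F_n)/\lambda(F_n)\to0$ for every $g\in G$.
\item $G$ has \emph{Property (T)} if it has a \emph{Kazhdan pair}: a compact $Q\subseteq G$ and an $\e_0>0$ such that every strongly continuous unitary representation $\pi$ containing a unit vector $\xi$ with $\sup_{g\in Q}\|\pi(g)\xi-\xi\|<\e_0$ has a nonzero invariant vector.
\item A measure preserving Borel action of $G$ on a standard $\sigma$-finite measure space induces a strongly continuous unitary representation on $L^2$, given by $(h\cdot f)(z)=f(h^{-1}z)$.
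\end{itemize}
A probability measure preserving (pmp) action of a noncompact group is \emph{mixing} if, for every $f\in L^2$, the translates $h\cdot f$ converge weakly to the constant $\int f$ as $h\to\infty$. Mixing implies ergodicity, and passes to the diagonal action on the square of the space.

\subsection{Point processes}

Let $\MM$ be the standard Borel space of locally finite subsets of $G$. An invariant process $\Pi$ is \emph{free} if its stabiliser is almost surely trivial. It has \emph{intensity} $t$ if $\EE|\Pi\cap U|=t\lambda(U)$ for all Borel $U$. Our processes have finite positive intensity, and \emph{we scale $\lambda$ so that the intensity is one}.

For nonempty $\omega\in\MM$, let $r(\omega)$ be the point of $\omega$ nearest to $e$, with ties broken by a Borel linear order on $G$. The \emph{Voronoi map} $v_\omega(g)=g\,r(g^{-1}\omega)$ sends $g$ to a nearest point of $\omega$. It takes finitely many values on each compact set, and
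\begin{equation}\label{voronoi}
v_{h\omega}(hg)=h\,v_\omega(g).
\end{equation}

The \emph{IID Poisson process} is the Poisson process on $G\times[0,1)$ with mean measure $\lambda\otimes\mathrm{Leb}$. We view it as a Poisson process on $G$ whose points carry independent uniform marks. If $G$ is noncompact, then it is mixing: functions of the configuration in a compact window are dense in $L^2$, and each of them is independent of the distant translates of any other.

\subsection{Factors}

A \emph{factor} of a (possibly marked) process is an equivariant Borel map defined on an invariant conull Borel set of configurations.\footnote{Nothing changes if one only asks for equivariance almost everywhere for each $g$, since such a map agrees almost everywhere with a factor in our sense \cite[Proposition B.5]{Zim}.} It is a \emph{thinning}, a \emph{marking} or a \emph{factor graph} if its value at $\omega$ is respectively a subset of $\omega$, a function from $\omega$ to a fixed standard Borel space, or a directed graph with vertex set $\omega$.

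\begin{defn}
Let $\Gamma$ be a countable group with a generating set $S$. A \emph{Cayley factor graph} of $\Gamma$ is a factor graph with $S$-labelled edges which is almost surely isomorphic to the labelled directed Cayley graph of $(\Gamma,S)$.
\end{defn}

By following the labelled edges, we see that this is the same as a simply transitive right action $x\mapsto x\cdot\gamma$ of $\Gamma$ on the points of $\omega$, which is Borel in $\omega$ and satisfies
\[
g(x\cdot\gamma)=(gx)\cdot\gamma .
\]
The left side uses the action on $\omega$, and the right side uses the action on $g\omega$.

\section{The Palm measure and rerooting}\label{palm}

This section is classical Palm calculus in the style of Mecke \cite{Mec}. Let $\MM_0=\{\omega\in\MM\mid e\in\omega\}$. The \emph{rerooting groupoid} has unit space $\MM_0$, and an arrow $(\omega,g)$ from $\omega$ to $g^{-1}\omega$ for each of the countably many $g\in\omega$.

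For Borel $A\subseteq\MM_0$, the measure $U\mapsto\EE\,\#\{x\in\Pi\cap U\mid x^{-1}\Pi\in A\}$ is left-invariant and at most $\lambda$. It therefore equals $\mu_0(A)\lambda$ for some number $\mu_0(A)$. This defines the \emph{Palm probability measure} $\mu_0$. Extending from rectangles, we get for all Borel $f\geq0$
\begin{equation}\label{campbell}
\EE\sum_{x\in\Pi}f(x,x^{-1}\Pi)=\iint f(x,\omega)\,d\lambda(x)\,d\mu_0(\omega).
\end{equation}

\begin{prop}\label{palmfacts}
Let $G$ be unimodular.
\begin{enumerate}
\item[(a)] $\mu_0(A)=0$ if and only if almost surely no $x\in\Pi$ has $x^{-1}\Pi\in A$.
\item[(b)] Every Borel function $T\geq0$ on arrows satisfies
\[
\int\sum_{g\in\omega}T(\omega,g)\,d\mu_0(\omega)=\int\sum_{g\in\omega}T(g^{-1}\omega,g^{-1})\,d\mu_0(\omega).
\]
\item[(c)] If $\Pi$ is ergodic, then every Borel $A\subseteq\MM_0$ closed under rerooting is null or conull.
\end{enumerate}
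\end{prop}

\begin{proof}
For (a), take $f(x,\omega)=1_A(\omega)$ in \eqref{campbell}. For (b), fix $U$ with $0<\lambda(U)<\infty$ and consider
\[
\EE\sum_{x,y\in\Pi}1_U(x)\,T(x^{-1}\Pi,x^{-1}y).
\]
Applying \eqref{campbell} in the variable $x$ gives $\lambda(U)$ times the left side of (b). Applying it in $y$, with $x=yg$, gives $\lambda(U)$ times the right side, because $\lambda(Ug^{-1})=\lambda(U)$. In (c), either all points $x\in\Pi$ have $x^{-1}\Pi\in A$ or none does. By ergodicity one of these alternatives is almost sure, and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dictionary}]
Part (b) says exactly that the groupoid preserves $\mu_0$. By (a), a factor is defined at $\mu_0$-almost every $\omega$. If a factor marking gives the root of $\omega\in\MM_0$ the mark $P(\omega)$, then by equivariance it gives each $x\in\Pi$ the mark $P(x^{-1}\Pi)$. Conversely, this formula turns any Borel $P$ into a factor marking. By (a) applied to $\{P\neq P'\}$, two functions give almost surely the same marking exactly when they agree $\mu_0$-almost everywhere. Thinnings are $\{0,1\}$-markings.

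In the same way, a Borel set $\mathcal A$ of arrows corresponds to the factor graph with edge set $\{(x,y)\mid(x^{-1}\Pi,x^{-1}y)\in\mathcal A\}$. To compare $\mathcal A$ with $\mathcal A'$, apply (a) to the set of sources of the arrows in $\mathcal A\sd\mathcal A'$.
\end{proof}

\section{Cayley factor graphs}

\subsection{Amenability and the construction of Cayley factor graphs}\label{amensec}

Let $\Rel$ be a countable Borel equivalence relation on a standard probability space $(X,\mu)$. For Borel $B\subseteq\Rel$ put $\nu(B)=\int\#\{y\mid(x,y)\in B\}\,d\mu(x)$. We assume that $\Rel$ is \emph{pmp}, meaning that $\nu$ is invariant under $(x,y)\mapsto(y,x)$. Then every \emph{matching}, that is, every Borel bijection between subsets of $X$ with graph in $\Rel$, preserves $\mu$.

By the Feldman--Moore theorem \cite[Theorem 1.3]{KM}, $\Rel$ is the union of the graphs of Borel bijections $T_1,T_2,\dots$ of $X$. Thus a null set can always be discarded together with all the classes it meets. If $\Rel$ is ergodic, then any two sets $Y,Y'$ of equal measure can be matched, up to null sets. Indeed, at step $i$ match each unmatched $x\in Y$ to $T_ix$ whenever this is an unmatched point of $Y'$. The two leftover sets have equal measure and no class meets both, so they are null.

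Fix a Borel injection $X\to\{0,1\}^\NN$. It orders $X$ lexicographically, and we write $\kappa_j(x)$ for the first $j$ digits of $x$.

\begin{defn}
We call $\Rel$ \emph{approximately finite} if for every Borel $B\subseteq\Rel$ with $\nu(B)<\infty$ and every $\e>0$, some Borel subequivalence relation $E$ with finite classes has $\nu(B\setminus E)<\e$.
\end{defn}

\begin{lem}[Rounding]\label{round}
Suppose that $p^n_x$ is a finitely supported probability measure on the class of $x$, Borel in $x$, and that $\|p^n_x-p^n_y\|_1\to0$ for all $(x,y)\in\Rel$. Then $\Rel$ is approximately finite.
\end{lem}

\begin{proof}
First let $p,q$ be probability vectors on a finite set, and let $\delta=\|p-q\|_1$. Give each element $z$ an independent exponential clock $\eta_z$ of rate one. Let $p$ choose the $z$ minimising $\eta_z/p(z)$, and similarly for $q$. Both choose $z$ if
\[
\frac{\eta_z}{(p\wedge q)(z)}<\frac{\eta_w}{(p\vee q)(w)}\quad\text{for all }w\neq z,
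\]
which has probability at least $(p\wedge q)(z)/\sum_w(p\vee q)(w)$. Summing over $z$, the choices agree with probability at least $(1-\delta/2)/(1+\delta/2)\geq1-\delta$.

Given $B$ and $\e$, fix $n$ with $\int_B\|p^n_x-p^n_y\|_1\,d\nu<\e$. Attach independent clocks to the words in $\{0,1\}^j$, and let $\varphi(x)$ be the first point $z$ of the support of $p^n_x$ that minimises $\eta_{\kappa_j(z)}/p^n_x(z)$. For fixed $(x,y)$ and all large $j$, the map $\kappa_j$ is injective on the union of the two supports, so the estimate above applies. As $\nu(B)<\infty$, Fubini and Fatou give
\[
\limsup_{j\to\infty}\ \EE\,\nu\{(x,y)\in B\mid\varphi(x)\neq\varphi(y)\}<\e .
\]
Fix $j$ and values of the clocks for which this set has measure less than $\e$, and let the classes of $E$ be the fibres of $\varphi$. They are finite outside a null set, because the symmetry of $\nu$ gives $\int|\varphi^{-1}(z)|\,d\mu(z)=1$.
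\end{proof}

\begin{lem}[Towers, after Dye]\label{tower}
Let $\Rel$ be ergodic and approximately finite, and let $\mu$ be nonatomic. Then, up to null sets, there is an isomorphism from $(X,\mu)$ to $\{0,1\}^\NN$ with the fair coin measure which carries $\Rel$ to eventual equality of sequences.
\end{lem}

\begin{proof}
A \emph{tower of order $n$} consists of a Borel subequivalence relation $E$ and a Borel \emph{address} map $a:X\to\{0,1\}^n$ which is bijective on each $E$-class. Let $B\subseteq\Rel$ have finite measure, let $\kappa$ be a finite Borel colouring of $X$, and let $\e>0$. Call the tower \emph{$(B,\kappa,\e)$-good} if $\nu(B\setminus E)<\e$ and $\kappa$ agrees with a function of $a$ outside a set of measure less than $\e$.

\emph{Good towers of every large order exist.} Take a subequivalence relation $D$ with finite classes and $\nu(B\setminus D)<\e/2$. Reading the colours of a $D$-class in order gives a word. Let $X_w$ be the set of first points of the classes with word $w$, so that $\sum_w|w|\mu(X_w)=1$. Cut from each $X_w$ as many disjoint pieces of measure $2^{-n}$ as will fit. The first, second, \dots\ points of the classes starting in one piece form a \emph{column} of $|w|$ monochromatic \emph{levels}, each of measure $2^{-n}$. The set $N_n$ outside the columns satisfies
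\[
\mu(N_n)\leq\sum_w|w|\min\{2^{-n},\mu(X_w)\}\longrightarrow0 .
\]
Its measure is a multiple of $2^{-n}$, so we can cut it into further columns of one level each.

There are now $2^n$ levels, and we give them distinct addresses. Match the bottom of one column to the bottom of each other column. These matchings and $D|_{X\setminus N_n}$ generate a relation $E$ whose classes meet every level exactly once. The address determines the colour outside $N_n$, and $\nu(B\setminus E)<\e/2+\nu(B\cap(N_n\times X))$. So the tower is good for large $n$.

\emph{Every tower $(E,a)$ extends to a good one.} Let $n$ be its order, let $X_0$ be a fibre of $a$, and let $b(x)$ be the point of $X_0$ in the $E$-class of $x$. With the normalised measure, $\Rel|_{X_0}$ again satisfies the hypotheses of the lemma. The set $B'=(b\times b)(B)$ has finite measure, since $b$ is a matching on each fibre of $a$. For $x\in X_0$, let $\kappa'(x)$ list the colours in the $E$-class of $x$ by address. Take a $(B',\kappa',2^{-n}\e)$-good tower $(E',a')$ of positive order on $X_0$. Pulling back by $b\times b$ multiplies the measure of a set of pairs by $2^n$, so
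\[
\big((b\times b)^{-1}E',\ (a,a'\circ b)\big)
\]
is a $(B,\kappa,\e)$-good tower on $X$. Its relation contains $E$, and its new digits are constant on $E$-classes.

\emph{The limit.} Let $B_j$ be the union of the graphs of $T_1,\dots,T_j$. Choose successive extensions $(E_j,a_j)$, of orders $n_j\to\infty$, which are $(B_j,\kappa_j,2^{-j})$-good. The addresses combine to a map $a:X\to\{0,1\}^\NN$ which sends $\mu$ to the fair coin measure. By Borel--Cantelli, for almost every $x$ the address recovers $\kappa_j(x)$ for all large $j$. Hence $a$ is injective on a conull set, and so is an isomorphism of measure spaces. It maps the $E_j$-class of $x$ onto the set of sequences agreeing with $a(x)$ after position $n_j$. Finally, $\bigcup_jE_j=\Rel$ up to a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amenable}]
Let $\Rel$ be the rerooting relation on $(\MM_0,\mu_0)$. By freeness and Proposition \ref{palmfacts}, the map $x\mapsto x^{-1}\omega$ is a bijection from $\omega$ to its class for almost every $\omega$, and $\Rel$ is pmp and ergodic. The process is nonempty since it is free. It is infinite, since otherwise a uniformly chosen point would have an invariant law on the noncompact group $G$. Points in one class have equal mass, so $\mu_0$ is nonatomic.

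Suppose that $G$ is amenable, with F\o lner sets $F_n$. Let $p^n_\omega$ be the law of $v_\omega(h)^{-1}\omega$ for $h$ uniform in $F_n$. It has finite support. For $g\in\omega$, equation \eqref{voronoi} shows that $p^n_{g^{-1}\omega}$ is the law of the same expression for $h$ uniform in $gF_n$. Hence
\[
\|p^n_\omega-p^n_{g^{-1}\omega}\|_1\leq\lambda(gF_n\sd F_n)/\lambda(F_n)\longrightarrow0,
\]
and Lemma \ref{round} applies to $\Rel$.

Now let $\Gamma$ be countably infinite and amenable, with F\o lner sets $L_n$. Its right shift action on $[0,1]^\Gamma$ is essentially free and ergodic. Lemma \ref{round} applies to the orbit relation, with $p^n_y$ uniform on $y\cdot L_n$. By Lemma \ref{tower} the two relations are isomorphic, so the classes of $\Rel$ are the orbits of a free right action of $\Gamma$. For $x\in\Pi$, define $x\cdot\gamma$ to be the unique $y\in\Pi$ with $y^{-1}\Pi=(x^{-1}\Pi)\cdot\gamma$. This is almost surely defined at all points by Proposition \ref{palmfacts}(a), and it is a Cayley factor graph of $\Gamma$.

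Conversely, suppose that $\Pi$ has a Cayley factor graph of a group $\Gamma$ with F\o lner sets $L_n$. Let $\theta_n$ be the law on $G$ of $v_\Pi(e)\cdot\gamma$, where $\gamma$ is uniform in $L_n$ and independent of $\Pi$. By \eqref{voronoi} and invariance, $g\theta_n$ is the law of $v_\Pi(g)\cdot\gamma$. Write $v_\Pi(g)=v_\Pi(e)\cdot\delta$ with $\delta\in\Gamma$ random. By dominated convergence,
\[
\|g\theta_n-\theta_n\|\leq\EE\,\frac{|\delta L_n\sd L_n|}{|L_n|}\longrightarrow0
\]
in total variation norm. Any weak$^*$ cluster point of $(\theta_n)$ is a left-invariant mean on the bounded continuous functions, so $G$ is amenable.
\end{proof}

\subsection{Property (T) and the obstruction to Cayley factor graphs}\label{tsec}

The idea is as follows. Take two independent samples of the process, each with its Cayley graph. Property (T) lets us select, equivariantly, finitely many isomorphisms between the two graphs. Now translate just \emph{one} sample by $g$, and count how many selected isomorphisms are still selected. Mixing makes this count deterministic. It is then a continuous integer-valued function of $g$, and the set where it is largest is a compact open normal subgroup.

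In the next three statements $G$ is noncompact, and $(\Omega,\mu)$ is the IID Poisson process restricted to an invariant conull Borel set. We put $Z=\Omega\times\Omega$, with the product measure and the diagonal action, which is mixing. We write $m$ for the product of this measure with counting measure on a countable group $\Gamma$.

\begin{defn}
A \emph{cocycle} is a Borel map $c:G\times\Omega\to\Gamma$ with $c(gh,\omega)=c(g,h\omega)c(h,\omega)$. It is \emph{proper} if $\PP[c(g,\omega)=\gamma]\to0$ as $g\to\infty$, for each $\gamma\in\Gamma$.
\end{defn}

\begin{lem}\label{proper}
A Cayley factor graph of $\Gamma$ on the IID Poisson process gives a proper cocycle.
\end{lem}

\begin{proof}
Both $g\,r(\omega)$ and $r(g\omega)$ are points of $g\omega$, so we can define $c$ by
\[
g\,r(\omega)=r(g\omega)\cdot c(g,\omega).
\]
It is a cocycle, since $gh\,r(\omega)=(g\,r(h\omega))\cdot c(h,\omega)=r(gh\omega)\cdot c(g,h\omega)c(h,\omega)$.

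Fix $\gamma$ and $\e>0$. Choose a compact $C\subseteq G$ that contains each of $r(\omega)$ and $r(\omega)\cdot\gamma$ with probability at least $1-\e$. If $c(g,\omega)=\gamma$, then $g=(r(g\omega)\cdot\gamma)\,r(\omega)^{-1}$. As $g\omega$ has the law of $\omega$, this event has probability at most $2\e$ whenever $g\notin CC^{-1}$.
\end{proof}

The next lemma is the deformation argument of Popa \cite{Pop}; see also \cite{Fur}, and \cite{Mel} for the deformation of the Poisson process. It is short because we ask only for finite sets, and not for single group elements.

\begin{lem}\label{deform}
Let $G$ have Property (T), and let $c$ be a cocycle. Then there is a measurable map $A$ from $Z$ to the nonempty finite subsets of $\Gamma$ such that, for each $g\in G$, almost surely
\begin{equation}\label{intertwine}
A(g\omega,g\omega')=c(g,\omega)\,A(\omega,\omega')\,c(g,\omega')^{-1}.
\end{equation}
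\end{lem}

\begin{proof}
For $z=(\omega,\omega')$ and $s\in[0,1]$, let $z_s$ consist of the marked points of $\omega$ with mark at least $s$ and those of $\omega'$ with mark less than $s$. Then $z_s$ has law $\mu$ and depends equivariantly on $z$, with $z_0=\omega$ and $z_1=\omega'$.

Write $s\sim t$ if some measurable map $A$ to the nonempty finite subsets of $\Gamma$ satisfies $A(gz)=c(g,z_s)A(z)c(g,z_t)^{-1}$ almost surely for each $g$. This is an equivalence relation: use the set $\{1\}$, inverses of sets, and products of sets. We want $0\sim1$. As $[0,1]$ is connected, it suffices to fix $s$ and show that $s\sim t$ for all $t$ near $s$.

Let $\pi_t$ be the representation on $L^2(Z\times\Gamma,m)$ induced by the measure preserving action
\[
g(z,\gamma)=\big(gz,\ c(g,z_s)\,\gamma\,c(g,z_t)^{-1}\big).
\]
Let $\xi$ be the indicator of $Z\times\{1\}$, and put $\ell_t(g)=\|\pi_t(g)\xi-\xi\|$. Then
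\[
\ell_t(g)^2=2\,\PP[c(g,z_s)\neq c(g,z_t)].
\]
For fixed $g$ this tends to $0$ as $t\to s$. Indeed, outside an event of arbitrarily small probability $c(g,\cdot)$ agrees with a function of the configuration in some compact window $W\subseteq G$, and $z_s$ and $z_t$ differ in $W$ with probability at most $2\lambda(W)|s-t|$.

Take a Kazhdan pair $(Q,\e_0)$, enlarging $Q$ to a compact neighbourhood of $e$. Averaging the inequality $\ell_t(g)\leq\ell_t(gh)+\ell_t(h)$ over $h\in Q$ and using dominated convergence, we get
\[
\sup_{g\in Q}\ell_t(g)\leq\frac{2}{\lambda(Q)}\int_{Q^2}\ell_t\,d\lambda\longrightarrow0\qquad\text{as }t\to s .
\]
So for $t$ near $s$ there is a nonzero invariant vector $\zeta$. For small $\delta>0$, the invariant set $\{|\zeta|>\delta\}$ has finite positive measure. Its fibres $A(z)\subseteq\Gamma$ are almost surely finite, and they are almost surely nonempty by ergodicity of $Z$. Thus $s\sim t$.
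\end{proof}

\begin{prop}\label{count}
If a proper cocycle $c$ admits a map $A$ as in Lemma \ref{deform}, then $G$ has a compact open normal subgroup.
\end{prop}

\begin{proof}
The group $G\times G$ acts on $Z\times\Gamma$, preserving $m$, by
\[
(g,h)(\omega,\omega',\gamma)=\big(g\omega,\ h\omega',\ c(g,\omega)\,\gamma\,c(h,\omega')^{-1}\big).
\]
By ergodicity $|A(z)|$ is almost surely a constant $k\geq1$. Regard $A$ as a subset of $Z\times\Gamma$ of measure $k$, and work modulo null sets. Equation \eqref{intertwine} says that $(h,h)A=A$ for every $h$. Define
\[
f_g(z)=\#\{\gamma\mid(z,\gamma)\in A\cap(g,e)A\},\qquad \tau(g)=\int_Zf_g=m\big(A\cap(g,e)A\big).
\]
The functions $f_g$ take values in $\{0,\dots,k\}$, so convergence in $L^1$ and in $L^2$ coincide for them. They have three properties.
\begin{enumerate}
\item[(i)] \emph{The map $g\mapsto f_g$ is continuous.} This follows from $\|f_g-f_h\|_1\leq m((g,e)A\sd(h,e)A)$ and strong continuity on $L^2(Z\times\Gamma)$.
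\item[(ii)] \emph{We have $f_g\to0$ as $g\to\infty$.} For every finite $F\subseteq\Gamma$,
\[
\|f_g\|_1=\tau(g)\leq2\,m\big(A\setminus(Z\times F)\big)+|F|\;\PP[c(g,\omega)\in FF^{-1}].
\]
The first term is small for large $F$, and for fixed $F$ the second tends to $0$ by properness.
\item[(iii)] \emph{We have $h\cdot f_g=f_{hgh^{-1}}$.} Indeed, $(h,h)$ maps $A\cap(g,e)A$ onto $A\cap(hgh^{-1},e)A$, and maps the fibre over $z$ bijectively to the fibre over $hz$.
\end{enumerate}

By (i) and (ii), the family $\{f_g\mid g\in G\}$ is relatively compact in $L^2(Z)$. By (iii), it contains all translates of its members. Fix $g$ and let $h\to\infty$. By mixing, $h\cdot f_g$ converges weakly to the constant $\tau(g)$, and by compactness it converges in norm. But $\|h\cdot f_g-\tau(g)\|_2$ does not depend on $h$. Hence $f_g=\tau(g)$ almost surely, and so \emph{$\tau(g)$ is an integer}.

Now consider the subgroup
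\[
K=\{g\mid(g,e)A=A\}=\{g\mid\tau(g)=k\}.
\]
It is open and closed because $\tau$ is continuous and integer-valued. It is compact by (ii) and normal by (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{kazhdan}]
The group $G$ is nontrivial and normal in itself, so it is noncompact. Every factor graph is in particular a factor of IID. Given a factor of IID Cayley graph, Lemma \ref{proper}, Lemma \ref{deform} and Proposition \ref{count} produce a compact open normal subgroup. By hypothesis this subgroup is trivial. Then $G$ is discrete, a contradiction.
\end{proof}

\begin{remark}
The vertices need not be the Poisson points themselves. Lemma \ref{proper} holds for a Cayley graph built equivariantly from $\omega$ on any nonempty factor process $\Phi(\omega)$, with $r(\Phi(\omega))$ in place of $r(\omega)$. So the same proof excludes such graphs on thinnings and thickenings, which are treated separately in \cite{Mel}.
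\end{remark}

\appendix
\section{Labelled versus unlabelled Cayley graphs}

One could ask only that the factor graph be isomorphic, as a plain graph, to a locally finite Cayley graph.

\begin{remark}
\emph{Theorem \ref{amenable} remains true under this reading}, for finitely generated groups. Only the converse needs an argument. Let $P$ be the lazy simple random walk operator of the factor graph, and put $u^n_x=P^n1_x/\|P^n1_x\|_2$. The spectral measure $\sigma$ of $1_x$ lives on $[0,1]$ and does not depend on $x$. Since $\Gamma$ is amenable, its support contains $1$ by Kesten's theorem \cite{Kes}. Therefore
\[
\sum_yP(x,y)\langle u^n_x,u^n_y\rangle=\frac{\int s^{2n+1}\,d\sigma}{\int s^{2n}\,d\sigma}\longrightarrow1 .
\]
So $\|u^n_x-u^n_y\|_2\to0$ for neighbours $x,y$, and hence for all pairs. The probability vectors $(u^n_x)^2$ satisfy $\|(u^n_x)^2-(u^n_y)^2\|_1\leq2\|u^n_x-u^n_y\|_2$. Let $\theta_n$ be the law of a point sampled from $(u^n_{v_\Pi(e)})^2$, and conclude as before.
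\end{remark}

\begin{remark}
\emph{Theorem \ref{kazhdan} is false under this reading.} Let $K$ be a compact open subgroup of a noncompact unimodular group $G$. Take the IID Poisson process with one point per coset of $K$ on average, so that $\lambda(K)=1$. Enumerate $G/K$ as $g_1K,g_2K,\dots$. In round $n$, each unmatched point $x$ proposes to $xg_nK$, and each unmatched coset with proposals accepts the proposer of least mark.

A point and a coset cannot both stay unmatched forever. So by ergodicity, either all points are matched almost surely, or all cosets are. By \eqref{campbell}, which also holds with marks, and by $\lambda(Kg^{-1})=1$, the probability that $K$ is matched equals the Palm probability that the root is matched. We thus get an equivariant bijection between the process and $G/K$.

Now take $G=\mathrm{PGL}_3(\mathbb F_q(\!(t)\!))$ and $K=\mathrm{PGL}_3(\mathbb F_q[[t]])$. This $G$ satisfies the hypotheses of Theorem \ref{kazhdan}. The set $G/K$ is the vertex set of its building, whose $1$-skeleton is a Cayley graph \cite{CMSZ}. Pulling the edges back along the bijection gives an unlabelled Cayley graph as a factor of IID.
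\end{remark}

\end{document}
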